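\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ac}{\mathfrak{a}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Regularity of ideals of poset homomorphisms]{Regularity of unmixed ideals of poset homomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order-preserving maps between finite posets $P$ and $Q$ generate a squarefree monomial ideal $L(P,Q)$. Juhnke-Kubitzke, Katth\"an and Saeedi Madani computed its Castelnuovo-Mumford regularity and its projective dimension when it is unmixed. We give a short proof of their formulas, based on a fixed point argument and Dilworth's theorem. It needs neither the classification of the unmixed ideals $L(P,Q)$ nor any previously known case. An example shows that the regularity formula, which was conjectured for all posets, can fail without unmixedness.
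\end{abstract}

\maketitle

\section{Introduction}

Homological invariants of a squarefree monomial ideal can often be read off from the combinatorial object that defines it. This note concerns ideals defined by a pair of finite posets $P$ and $Q$. Let $\KK$ be a field and let $S_{P,Q}=\KK[x_{p,q} : p\in P,\ q\in Q]$. Fl{\o}ystad, Greve and Herzog \cite{FGH} introduced the ideal
\[
L(P,Q)=\Big(\prod_{p\in P}x_{p,\phi(p)} \;:\; \phi\colon P\to Q \text{ order-preserving}\Big)\subseteq S_{P,Q}.
\]
We write $\KK[P,Q]$ for the quotient ring. When one of the posets is a chain, these ideals go back to Ene, Herzog and Mohammadi \cite{EHM}, and they specialize to many familiar ideals modulo regular sequences \cite{FGH}. Their Alexander duals were investigated by Herzog, Qureshi and Shikama \cite{HQS}.

Our purpose is to reprove the following result of Juhnke-Kubitzke, Katth\"an and Saeedi Madani \cite[Theorem~4.3]{JKS}. Here $\ac(\cdot)$ is the largest size of an antichain.

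\begin{restatable*}{theorem}{Main}\label{thm:main}
Suppose that $P$ has $s$ connected components, that $Q$ has $r$ connected components, and that $L(P,Q)$ is unmixed. Then
\begin{itemize}
\item[{\em(a)}] $\reg\KK[P,Q]=\ac(Q)(|P|-s)+s-1$,
\item[{\em(b)}] $\pdim\KK[P,Q]=\ac(P)(|Q|-r)+s(r-1)+1$.
\end{itemize}
\end{restatable*}

The proof in \cite{JKS} rests on a classification of the pairs $(P,Q)$ with $L(P,Q)$ unmixed, which is extracted from the proof of \cite[Theorem~1.4]{HQS}. Four cases are then treated. Two of them, where $P$ or $Q$ is a chain, are deduced from \cite[Corollaries~2.5 and~3.3]{EHM}. The other two, where both posets are rooted or both are co-rooted, are settled by an induction that removes the roots. For a chain $P$, finer information on the Betti numbers was obtained later in \cite{DFN}. We know of no other proof of the whole theorem.

We use unmixedness only through one consequence: the minimal primes of $L(P,Q)$ come from order-preserving maps $Q\to P$. This allows a single argument for all the cases. For any squarefree monomial ideal, the regularity of the quotient is bounded by the size of a certain set $Y$ of variables (Lemma~\ref{lem:branch}). In our situation, a fixed point argument shows that each chain of $Q$ accounts for at most $|P|-1$ elements of $Y$, and Dilworth's theorem gives the sharp upper bound (Proposition~\ref{prop:reg}). The setting is symmetric in $P$ and $Q$, so the projective dimension comes from the same proposition.

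Section~\ref{sect:notation} lists the general facts that we use, and Section~\ref{sect:aux} contains the preparatory lemmas. The theorem is proved in Section~\ref{sect:invariants}. The reduction to connected posets and the lower bound are those of \cite{JKS}, and Lemmas~\ref{lem:unmixed} and~\ref{lem:fix} are taken, with small changes, from \cite{FGH}. All of these are proved here. What is new is the argument for the upper bound. In Section~\ref{sect:mixed}, which is not needed for the proof, we give a counterexample to \cite[Conjecture~6.1(a)]{JKS}.

\section{Notation and conventions}\label{sect:notation}

\subsection{Posets}
All posets are finite and nonempty, and $[n]$ is the chain $1<\dots<n$. Products of posets are ordered componentwise. We write $\Hom(P,Q)$ for the set of order-preserving maps $P\to Q$. For $\phi\in\Hom(P,Q)$ and $\psi\in\Hom(Q,P)$, we regard both graphs as subsets of $P\times Q$:
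\[
\Gamma\phi=\{(p,\phi(p)) : p\in P\},\qquad \Gamma\psi=\{(\psi(q),q) : q\in Q\}.
\]
Dilworth's theorem \cite{Dil} states that $Q$ can be partitioned into $\ac(Q)$ chains.

\subsection{Squarefree monomial ideals}
Let $V$ be a finite set and $S=\KK[x_v : v\in V]$. For $W\subseteq V$ put $x_W=\prod_{v\in W}x_v$. The regularity of a graded module $M$ is $\reg M=\max\{j-i : \beta_{i,j}(M)\neq0\}$, with $\reg 0=-\infty$. Adjoining unused variables changes neither the regularity nor the projective dimension.

Let $I\subseteq S$ be a nonzero proper squarefree monomial ideal. It is \emph{unmixed} if its minimal primes all have the same height. Its \emph{Alexander dual} $I^\vee$ is minimally generated by the monomials $x_T$ for which $(x_v : v\in T)$ is a minimal prime of $I$. Thus $x_W\in I$ if and only if $W$ meets each of these sets $T$. One has $(I^\vee)^\vee=I$, and Terai's formula (\cite{Ter}, see also \cite[Proposition~8.1.10]{HH}) reads
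\begin{equation}\label{eq:terai}
\pdim S/I=\reg S/I^\vee+1 .
\end{equation}

Now let $I$ be any squarefree monomial ideal and fix $v\in V$. Let $I_0\subseteq I_1$ be the ideals of $S'=\KK[x_w : w\neq v]$ obtained from $I$ by substituting $x_v=0$ and $x_v=1$. Since $I:x_v=I_1S$ and $S/(I,x_v)=S'/I_0$, the exact sequence
\[
0\to \big(S/(I:x_v)\big)(-1)\to S/I\to S/(I,x_v)\to 0
\]
gives the well-known inequality (cf.\ \cite[Lemma~2.10]{DHS})
\begin{equation}\label{eq:split}
\reg S/I\le\max\{\reg S'/I_0,\ \reg S'/I_1+1\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:subst}
\reg S'/I_0\le \reg S/I\quad\text{and}\quad\reg S'/I_1\le\reg S/I .
\end{equation}
Indeed, the minimal multigraded resolution of $S/I$ yields a resolution of $S'/I_0$ on taking the part of degree zero in $x_v$, and a resolution of $S'/I_1$ on setting $x_v=1$. Neither operation raises the degree of a basis element.

Finally, let $I$ and $J$ be nonzero proper monomial ideals in disjoint sets of variables. Tensoring minimal resolutions over $\KK$ gives minimal resolutions of $S/(I+J)$ and of $IJ\cong I\otimes_\KK J$. Hence, for $d=\reg$ and for $d=\pdim$,
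\begin{equation}\label{eq:add}
d(S/(I+J))=d(S/I)+d(S/J),\qquad d(IJ)=d(I)+d(J).
\end{equation}

\section{Auxiliary results}\label{sect:aux}

\subsection{Minimal primes in the unmixed case}
The following property is all that we will need from unmixedness.

\begin{definition}
A nonzero proper squarefree monomial ideal $I\subseteq S_{P,Q}$ is \emph{bi-isotone} if every minimal generator of $I$ has the form $x_{\Gamma\phi}$ with $\phi\in\Hom(P,Q)$, and every minimal generator of $I^\vee$ has the form $x_{\Gamma\psi}$ with $\psi\in\Hom(Q,P)$.
\end{definition}

If $I$ is bi-isotone, then so is $I^\vee$, with the roles of $P$ and $Q$ exchanged. The argument for the next lemma is that of \cite[Proposition~1.5]{FGH}.

\begin{lemma}\label{lem:unmixed}
If $L(P,Q)$ is unmixed, then it is bi-isotone.
\end{lemma}

\begin{proof}
The minimal primes of $L(P,Q)$ correspond to the minimal sets $T\subseteq P\times Q$ that meet $\Gamma\phi$ for all $\phi\in\Hom(P,Q)$. The constant maps show that every such $T$ meets $P\times\{q\}$ for each $q\in Q$. Any set $\{p\}\times Q$ meets all graphs, so the height of $L(P,Q)$ is $|Q|$. By unmixedness, every $T$ has $|Q|$ elements and is therefore the graph of a map $\psi\colon Q\to P$.

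Suppose that $q<q'$ and $\psi(q)\not\le\psi(q')$. Send all $p\le\psi(q')$ to $q$, and all other $p\in P$ to $q'$. This map is order-preserving and its graph misses $T$, a contradiction. So $\psi$ is order-preserving.
\end{proof}

\subsection{Fixed points}
We need a local version of \cite[Lemma~1.1]{FGH}.

\begin{lemma}\label{lem:fix}
Let $\phi\in\Hom(P,Q)$ and $\psi\in\Hom(Q,P)$. If $\phi(p)\le q$ and $\psi(q)\le p$, then $\Gamma\phi\cap\Gamma\psi$ contains an element $z\le(p,q)$.
\end{lemma}

\begin{proof}
The map $f(a,b)=(\psi(b),\phi(a))$ on $P\times Q$ preserves the order, and $f(p,q)\le(p,q)$. So the iterates of $(p,q)$ decrease until they reach a fixed point $z$. The fixed points of $f$ are the elements of $\Gamma\phi\cap\Gamma\psi$.
\end{proof}

\subsection{A general bound for the regularity}
Iterating \eqref{eq:split} is a familiar way to bound the regularity; compare \cite[Section~5]{HW}. We do so in a prescribed order, and record that each variable set to $1$ mattered at the time. In the language of \cite{For}, we follow one branch of a decision tree.

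\begin{lemma}\label{lem:branch}
Let $(V,\preceq)$ be a finite totally ordered set, and let $I$ be a proper squarefree monomial ideal of $S=\KK[x_v : v\in V]$. Then there is a set $Y\subseteq V$ such that
\begin{itemize}
\item[{\em(a)}] $x_Y\notin I$ and $\reg S/I\le|Y|$;
\item[{\em(b)}] for each $y\in Y$ there is a set $W_y\subseteq V$ that agrees with $Y$ on $\{v : v\preceq y\}$ and satisfies $x_{W_y}\in I$ and $x_{W_y\setminus\{y\}}\notin I$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $V=\emptyset$, take $Y=\emptyset$. Otherwise, form $I_0$ and $I_1$ with respect to the first element $v$ of $V$. For $U\subseteq V\setminus\{v\}$ we have
\[
x_U\in I_0\iff x_U\in I,\qquad x_U\in I_1\iff x_vx_U\in I .
\]
If $\reg S/I\le\reg S'/I_0$, then the sets $Y$ and $W_y$ obtained for $I_0$ also serve for $I$.

If not, then $\reg S/I\le\reg S'/I_1+1$ by \eqref{eq:split}; in particular $I_1$ is proper. Take the sets $Y$ and $W_y$ obtained for $I_1$, and add $v$ to each of them. It remains to find $W_v$. We have $I_0\ne I_1$, since otherwise $I=I_0S$ and we would be in the first case. Choose $x_U\in I_1\setminus I_0$ and put $W_v=U\cup\{v\}$.
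\end{proof}

\section{Regularity and projective dimension}\label{sect:invariants}

\subsection{Bi-isotone ideals}
The next proposition is the core of the proof. For a chain $P$, its count of antichains has a precursor in \cite[Lemma~3.1]{EHM}, where the antichains arise from linear quotients of the Alexander dual.

\begin{proposition}\label{prop:reg}
If $I\subseteq S=S_{P,Q}$ is bi-isotone and $P$ is connected, then
\[
\reg S/I=\ac(Q)(|P|-1).
\]
\end{proposition}

\begin{proof}
\emph{Upper bound.} Extend the order of $P\times Q$ to a total order, and take $Y$ and $W_y$ from Lemma~\ref{lem:branch}. By Dilworth's theorem, it suffices to prove that $|Y\cap(P\times C)|\le|P|-1$ for every chain $C\subseteq Q$.

Let $y\in Y$. Since $x_{W_y}\in I$, there is a generator $x_{\Gamma\phi_y}$ of $I$ with $\Gamma\phi_y\subseteq W_y$. Since $x_{W_y\setminus\{y\}}\notin I$, there is a generator $x_{\Gamma\psi_y}$ of $I^\vee$ with $\Gamma\psi_y$ disjoint from $W_y\setminus\{y\}$. These two graphs meet, so both contain $y$. As $W_y$ and $Y$ agree on the elements $z\le y$, we obtain:
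\begin{itemize}
\item[(i)] every $z\in\Gamma\phi_y$ with $z\le y$ lies in $Y$;
\item[(ii)] no $z\in\Gamma\psi_y$ with $z<y$ lies in $Y$.
\end{itemize}
Lemma~\ref{lem:fix}, applied to $\phi_y$, together with (i) gives:
\begin{itemize}
\item[(iii)] if $y=(p,q)\in Y$ and $\psi\in\Hom(Q,P)$ satisfies $\psi(q)\le p$, then $\Gamma\psi\cap Y$ contains an element $z\le y$.
\end{itemize}

Suppose that $Y$ contains $y=(p,q)$ and $y'=(p,q')$ with $q<q'$. Then $\psi_{y'}(q)\le\psi_{y'}(q')=p$. By (iii), $\Gamma\psi_{y'}\cap Y$ contains an element $z\le y<y'$, contrary to (ii). Hence each of the $|P|$ sets $\{p\}\times C$ contains at most one element of $Y$.

One of these sets contains none. Indeed, since $x_Y\notin I$, there is $\psi\in\Hom(Q,P)$ with $\Gamma\psi\cap Y=\emptyset$. Put $p=\psi(\max C)$. Then $\psi(q)\le p$ for all $q\in C$, so $(p,q)\notin Y$ by (iii). This proves the upper bound.

\emph{Lower bound} (as in \cite[Proposition~4.2]{JKS}). Let $A\subseteq Q$ be an antichain of size $\ac(Q)$, and substitute $x_{p,q}=0$ for all $q\notin A$. Since $P$ is connected, every order-preserving map $P\to A$ is constant. Conversely, each $x_{P\times\{q\}}$ lies in $I$, because $P\times\{q\}$ meets the graph of every map $Q\to P$. So $I$ becomes the ideal $(x_{P\times\{q\}} : q\in A)$, generated by $\ac(Q)$ monomials of degree $|P|$ in disjoint sets of variables. Now \eqref{eq:subst} and \eqref{eq:add} give $\reg S/I\ge\ac(Q)(|P|-1)$.
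\end{proof}

\begin{corollary}\label{cor:pdim}
If $I\subseteq S=S_{P,Q}$ is bi-isotone and $Q$ is connected, then
\[
\pdim S/I=\ac(P)(|Q|-1)+1 .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:reg} to $I^\vee$, with $P$ and $Q$ exchanged, and use \eqref{eq:terai}.
\end{proof}

\subsection{The formulas for unmixed ideals}
It remains to add up over the connected components, as in \cite[Corollary~3.2]{JKS}.

\Main

\begin{proof}
Let $P_1,\dots,P_s$ and $Q_1,\dots,Q_r$ be the components, and put $L_{ij}=L(P_i,Q_j)$. An order-preserving map $P\to Q$ amounts to an order-preserving map from each $P_i$ into some $Q_j$. Hence
\[
L(P,Q)=\prod_{i=1}^s\sum_{j=1}^r L_{ij},
\]
and the ideals $L_{ij}$ involve pairwise disjoint sets of variables. The minimal primes of $L(P,Q)$ are therefore the sums $\mathfrak p_1+\dots+\mathfrak p_r$, where $i$ is fixed and $\mathfrak p_j$ is a minimal prime of $L_{ij}$. Varying one summand at a time shows that each $L_{ij}$ is unmixed, hence bi-isotone by Lemma~\ref{lem:unmixed}.

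Note that $\ac(P)=\sum_i\ac(P_i)$ and $\ac(Q)=\sum_j\ac(Q_j)$. Proposition~\ref{prop:reg}, Corollary~\ref{cor:pdim} and \eqref{eq:add} now give
\begin{align*}
\reg L(P,Q)&=\sum_{i=1}^s\Big(1+\sum_{j=1}^r\ac(Q_j)(|P_i|-1)\Big)=\ac(Q)(|P|-s)+s,\\
\pdim L(P,Q)&=\sum_{i=1}^s\Big(-1+\sum_{j=1}^r\big(\ac(P_i)(|Q_j|-1)+1\big)\Big)\\
&=\ac(P)(|Q|-r)+s(r-1).
\end{align*}
Passing from the ideal to $\KK[P,Q]$ lowers the regularity by one and raises the projective dimension by one.
\end{proof}

\section{The mixed case and an open problem}\label{sect:mixed}

Part (a) of \cite[Conjecture~6.1]{JKS} predicts that formula (a) of Theorem~\ref{thm:main} holds for all $P$ and $Q$. The following example shows that it does not.

\begin{example}\label{ex:counter}
Let $Q=[4]\times[3]$, so that $\ac(Q)=3$. Let $P$ consist of a set $M$ of $29$ elements and nine further elements $a_i,b_i,c_i$ for $i\in[3]$, with the order generated by
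\[
a_i<b_i<c_i\quad\text{and}\quad a_i<m<c_i\qquad(i\in[3],\ m\in M).
\]
Then $P$ is connected with $38$ elements, so the predicted regularity is $3\cdot37=111$. Assign to each $p\in P$ a list $\Lambda(p)\subseteq Q$ as follows:
\begin{align*}
\Lambda(m)&=[4]\times\{2\}, & \Lambda(a_i)&=\{(1,2),(i+1,1)\},\\
\Lambda(b_i)&=\{(i,3),(i+1,1)\}, & \Lambda(c_i)&=\{(i,3),(4,2)\}.
\end{align*}

Suppose that $\phi\in\Hom(P,Q)$ satisfies $\phi(p)\in\Lambda(p)$ for all $p$. If $\phi(b_i)=(i+1,1)$, then $\phi(a_i)=(i+1,1)$, so all elements of $\phi(M)$ have first coordinate greater than $i$. If $\phi(b_i)=(i,3)$, then $\phi(c_i)=(i,3)$, so all of them have first coordinate at most $i$. This alternative holds for each $i\in[3]$, and hence $\phi$ is constant on $M$.

Conversely, each constant value $(j,2)$ on $M$ occurs. For $i<j$, send $a_i$ and $b_i$ to $(i+1,1)$ and $c_i$ to $(4,2)$. For $i\ge j$, send $a_i$ to $(1,2)$ and both $b_i$ and $c_i$ to $(i,3)$.

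Now substitute $x_{p,q}=0$ whenever $q\notin\Lambda(p)$, and then $x_{p,q}=1$ for the remaining variables with $p\notin M$. This turns $L(P,Q)$ into the ideal generated by the four monomials $\prod_{m\in M}x_{m,(j,2)}$, $j\in[4]$. By \eqref{eq:subst} and \eqref{eq:add},
\[
\reg\KK[P,Q]\ge4\cdot28=112>111 .
\]
\end{example}

The example does not address part (b) of the same conjecture, which we leave undecided.

\begin{problem}[{\cite[Conjecture~6.1(b)]{JKS}}]
Decide whether the right-hand side of Theorem~\ref{thm:main}(b) is an upper bound for $\pdim\KK[P,Q]$ for all posets $P$ and $Q$.
\end{problem}

\end{document}
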